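# The quantum capacity of the platypus channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** The platypus channel $\mathcal N_s$, $0\le s\le\frac12$, is a qutrit channel whose quantum capacity has been known only conditionally on the spin alignment conjecture. We prove unconditionally that its coherent information is additive under tensor powers. Its quantum capacity is $\log_2(1/\gamma_s)$ qubits per use, where $\gamma_s=(1-\gamma_s)^{1-s}$. At $s=\frac12$ this is the logarithm of the golden ratio. The proof rests on a new entropy inequality, which also proves the spin alignment conjecture for any number of qubits when the mixing distribution is a product distribution.

## 1. Introduction

Logarithms are natural unless a base is shown. We write $S(A)=-\operatorname{tr}A\ln A$ for $A\ge0$, $H$ for Shannon entropy, and $h$ for binary entropy. For a channel $\mathcal N$ with complementary channel $\mathcal N^c$, the Lloyd–Shor–Devetak theorem [14] gives the quantum capacity as

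$$
\mathcal Q(\mathcal N)=\lim_{n\to\infty}\frac1n\mathcal Q^{(1)}(\mathcal N^{\otimes n}),\qquad
\mathcal Q^{(1)}(\mathcal N)=\max_\varrho\big[S(\mathcal N(\varrho))-S(\mathcal N^c(\varrho))\big].
$$

The platypus channel $\mathcal N_s$ is defined by the isometry

$$
|0\rangle\mapsto\sqrt s\,|0\rangle|0\rangle+\sqrt{1-s}\,|1\rangle|1\rangle,\qquad
|1\rangle\mapsto|2\rangle|0\rangle,\qquad
|2\rangle\mapsto|2\rangle|1\rangle ,
$$

where the first factor is the output and the second is the environment. It appeared in work of Wang and Duan [4] and of Siddhu [5], and was studied in depth by Leditzky, Leung, Siddhu, Smith and Smolin [2, 3]. It is neither degradable nor antidegradable, and its coherent information is superadditive when it is paired with simple channels such as the erasure channel [3]. The standard routes to a single-letter formula are therefore closed.

### Previous results

Leditzky et al. [2] showed that the private and classical capacities of $\mathcal N_s$ both equal one bit. They evaluated $\mathcal Q^{(1)}(\mathcal N_s)$ and proved

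$$
\mathcal Q^{(1)}(\mathcal N_s)\le\mathcal Q(\mathcal N_s)\le\ln\big(1+\sqrt{1-s}\big).
$$

At $s=\frac12$ these bounds are about $0.694$ and $0.772$ qubits. The Fang–Fawzi bound [12], evaluated numerically in [3], also leaves a gap. Single-letter formulas have since been found for other non-degradable channels and states [9, 13].

The authors of [2] showed that their lower bound is tight if the following conjecture holds. Fix qubit states $Q_1,\dots,Q_n$ (all equal in [2]) and a probability distribution $\mu$ on subsets of $[n]=\{1,\dots,n\}$. An *alignment state with law $\mu$* is a state

$$
\kappa=\sum_{M\subseteq[n]}\mu(M)\;\omega_M\otimes\bigotimes_{i\notin M}Q_i , \tag{1}
$$

where each $\omega_M$ is an arbitrary state of the qubits in $M$. The *spin alignment conjecture* says that $S(\kappa)$ is smallest when every $\omega_M$ is a product of top eigenvectors of the $Q_i$.

The following is known about this conjecture.

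- Alhejji and Knill [6] proved it for classical $\omega_M$, and for two-term mixtures when the fixed state is proportional to a projector. They also proved its analogue for Schatten norms of integer order.
- Alhejji [7] proved it for $n=2$.
- Song and Chen [8] disproved a stronger majorization version for $n=3$.
- If $\mu$ is a product distribution and all the $\omega_M$ are marginals of one state, it reduces to additivity of minimum output entropy. For $Q_i=\mathbb 1/2$ this is King's theorem [10], recently sharpened in [11].

### New results

Let $\gamma_s$ be the unique solution in $(0,1)$ of $\gamma=(1-\gamma)^{1-s}$.

**Theorem 1.** For all $n$ and all $s_1,\dots,s_n\in[0,\frac12]$,

$$
\mathcal Q^{(1)}(\mathcal N_{s_1}\otimes\dots\otimes\mathcal N_{s_n})=\sum_{i=1}^n\ln\frac1{\gamma_{s_i}} .
$$

Hence $\mathcal Q(\mathcal N_s)=\mathcal Q^{(1)}(\mathcal N_s)=\ln(1/\gamma_s)$ for every $s\in[0,\frac12]$. In particular, $\mathcal N_{1/2}$ has quantum capacity $\log_2\frac{1+\sqrt5}{2}$ qubits per use.

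**Theorem 2.** Let $s_i\le\frac12$ be the smaller eigenvalue of $Q_i$, and let $x_i=\Pr_{M\sim\mu}(i\in M)$. Every alignment state with law $\mu$ satisfies

$$
S(\kappa)\ \ge\ \sum_{i=1}^n h\big(s_i(1-x_i)\big)-\frac12\Big(\sum_{i=1}^n h(x_i)-H(\mu)\Big). \tag{2}
$$

For a product distribution the last bracket vanishes, and the first sum is the entropy of the aligned state. So Theorem 2 proves the spin alignment conjecture for qubits, for all $n$ and all product distributions, with no compatibility assumed between the states $\omega_M$.

We do not prove the conjecture for correlated $\mu$; inequality (2) is enough for the capacity. We also do not treat the higher-dimensional generalizations of $\mathcal N_s$.

### Method

Our choice of problem was prompted by the conditioning argument of Mandayam, Jagannathan and Chatterjee [1] for queue-channels. They condition on a classical sequence, the waiting times, given which a correlated channel is a tensor product. They then apply single-site additivity and average.

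Here the classical sequence is the pattern $M$, given which the noise in (1) is a tensor product. We condition on it one site at a time. The difficulty is that the input $\omega_M$ may depend on the whole pattern. Following King [10], we remove a qubit by measuring it in a basis unbiased to the eigenbasis of its marginal. The outcome now leaks information about the rest of $M$.

We show that the entropy discarded by the measurement pays for half of this leak, unless it is already enough to trace the qubit out (Proposition 6). Half suffices because $x\mapsto h(s(1-x))-\frac12h(x)$ is convex.

## 2. Preliminaries

All spaces are finite dimensional, and $\|\cdot\|$ is the Hilbert–Schmidt norm. Integrals without limits run over $(0,\infty)$. The tools of this section are standard in the theory of quasi-entropies [16, 17, 18]. We prove the forms we need.

### Scalar functions

For $a,b>0$ define

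$$
j(a,b)=\int\frac{dt}{(t+a)(t+b)}=\frac{\ln(a/b)}{a-b},\qquad d(a,b)=a\ln\frac ab-a+b,
$$

$$
k(a,b)=\int\Big(\frac a{t+a}-\frac b{t+b}\Big)^2dt=a+b-2ab\,j(a,b).
$$

Extend $k$ to $a,b\ge0$, and $d$ to $a=0$, by continuity. For $z>0$ put $\Delta_z(a,b)=(a-b)^2/(a+zb)$, with $0/0=0$. Partial fractions give

$$
d=\int\frac{z}{(1+z)^2}\,\Delta_z\,dz,\qquad k=\int\frac{2z}{(1+z)^3}\,\Delta_z\,dz. \tag{3}
$$

Substituting $t=zb$ in the first formula and subtracting the definition of $k$ gives

$$
(d-k)(a,b)=\int t\,a\Big(\frac1{t+a}-\frac1{t+b}\Big)^2dt. \tag{4}
$$

We also have

$$
k(a,b)\le\tfrac13(a-b)^2j(a,b). \tag{5}
$$

Indeed, for $y=a/b\ge1$ this says $\ln y\ge 3(y^2-1)/(y^2+4y+1)$. The difference of the two sides vanishes at $y=1$ and has derivative $(y-1)^4/\big(y(y^2+4y+1)^2\big)\ge0$.

For $|r|\le1$ set

$$
g(r)=\ln2-h\Big(\frac{1+r}2\Big)=\sum_{m\ge1}\frac{r^{2m}}{2m(2m-1)},\qquad
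u(r)=\frac14k(1+r,1-r)=\sum_{m\ge1}\frac{r^{2m}}{(2m+1)(2m-1)}.
$$

The two series show that

$$
u\ge\tfrac23\,g,\qquad\text{and}\qquad u(r)/r^2\text{ is nondecreasing in }|r|. \tag{6}
$$

### Matrix versions

Let $\alpha=\sum_a aP_a$ and $\beta=\sum_b bP'_b$ be spectral decompositions of positive semidefinite matrices. For a scalar function $f$ write

$$
f[\alpha,\beta]=\sum_{a,b}f(a,b)\operatorname{tr}P_aP'_b .
$$

For states with $\beta>0$, $d[\alpha,\beta]$ is the relative entropy. The definition of $k$ and formula (4) give

$$
k[\alpha,\beta]=\int\Big\|\frac\alpha{t+\alpha}-\frac\beta{t+\beta}\Big\|^2dt,\qquad
(d-k)[\alpha,\beta]=\int t\operatorname{tr}\Big[\alpha\Big(\frac1{t+\alpha}-\frac1{t+\beta}\Big)^2\Big]dt. \tag{7}
$$

For $\tau\ge0$ and Hermitian $Y$ supported on $\operatorname{supp}\tau$, put

$$
J_\tau(Y)=\int\operatorname{tr}\big[Y(t+\tau)^{-1}Y(t+\tau)^{-1}\big]dt=\sum_{i,l}|Y_{il}|^2\,j(\tau_i,\tau_l).
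$$

The sum runs over an eigenbasis of $\tau$ on its support.

**Lemma 3.**

(a) In any orthonormal basis, $k[\alpha,\beta]\ge\sum_mk(\alpha_{mm},\beta_{mm})$.

(b) If $\tau>0$, $\tau\pm Y\ge0$ and $0\le\nu\le1$, then

$$
\frac12\sum_\pm\big(d+\nu(d-k)\big)[\tau\pm Y,\tau]\ \ge\ \Big(\frac12+\frac\nu6\Big)J_\tau(Y).
$$

(c) $J_\tau(Y)$ is jointly convex in $(\tau,Y)$.

*Proof.* For every matrix $C$, completing the square in each block $P_aCP'_b$ gives

$$
\Delta_z[\alpha,\beta]\ge2\operatorname{Re}\operatorname{tr}C^\dagger(\alpha-\beta)-\operatorname{tr}C^\dagger\alpha C-z\operatorname{tr}C^\dagger C\beta. \tag{8}
$$

(a) Optimizing (8) over diagonal $C$ gives $\Delta_z[\alpha,\beta]\ge\sum_m\Delta_z(\alpha_{mm},\beta_{mm})$. Integrate using (3).

(b) In an eigenbasis of $\tau$ let $C_{il}=Y_{il}/(\tau_i+z\tau_l)$. Apply (8) to the pair $(\tau\pm Y,\tau)$ with test matrix $\pm C$, and average over the sign. The terms $\operatorname{tr}C^\dagger YC$ cancel, leaving

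$$
\frac12\sum_\pm\Delta_z[\tau\pm Y,\tau]\ge\sum_{i,l}\frac{|Y_{il}|^2}{\tau_i+z\tau_l}.
$$

By (3), $f=d+\nu(d-k)$ is the integral of $\Delta_z$ against the weight $z\big(1-\nu+(1+\nu)z\big)/(1+z)^3$, which is nonnegative. So the left side of (b) is at least

$$
\sum_{i,l}|Y_{il}|^2\,\frac{f(\tau_i,\tau_l)}{(\tau_i-\tau_l)^2},
$$

where the quotient is defined by continuity if $\tau_i=\tau_l$. Since $|Y_{il}|=|Y_{li}|$, we may symmetrize $f$. Now $d(a,b)+d(b,a)=(a-b)^2j(a,b)$, so (5) gives

$$
\frac{f(a,b)+f(b,a)}{2(a-b)^2}\ge\Big(\frac{1+\nu}2-\frac\nu3\Big)j(a,b)=\Big(\frac12+\frac\nu6\Big)j(a,b).
$$

(c) We have $j(a,b)=\int\frac{dz}{(1+z)(a+zb)}$, and

$$
\sum_{i,l}\frac{|Y_{il}|^2}{\tau_i+z\tau_l}=\max_C\big\{2\operatorname{Re}\operatorname{tr}C^\dagger Y-\operatorname{tr}C^\dagger\tau C-z\operatorname{tr}C^\dagger C\tau\big\}.
$$

This is a maximum of linear functions of $(\tau,Y)$. ∎

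## 3. A one-qubit inequality

Let $B$ be a qubit and $R$ any finite-dimensional system. Fix an ensemble of unit vectors $\Psi_m\in B\otimes R$ with probabilities $p_m$, and put

$$
\rho=\sum_mp_m|\Psi_m\rangle\langle\Psi_m|,\qquad\tau=\operatorname{tr}_B\rho .
$$

Choose Pauli matrices $X_1,X_2,X_3$ on $B$ such that $X_3$ commutes with $\operatorname{tr}_R\rho$. Define

$$
\rho_a=\operatorname{tr}_B[(X_a\otimes\mathbb 1)\rho],\qquad r_{m,a}=\langle\Psi_m|X_a\otimes\mathbb 1|\Psi_m\rangle .
$$

Then $\rho=\frac12\big(\mathbb 1\otimes\tau+\sum_aX_a\otimes\rho_a\big)$, and $\operatorname{tr}\rho_1=\operatorname{tr}\rho_2=0$.

Suppose we measure $X_a$ with $a\in\{1,2\}$. Each outcome $\pm$ has probability $\frac12$. It leaves $R$ in the state $\alpha_{a,\pm}=\tau\pm\rho_a$ and changes the law of $m$ to $p_m(1\pm r_{m,a})$. Let $\mathbb E$ denote the uniform average over the four pairs $(a,\pm)$, and define

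$$
\bar S=\mathbb E\,S(\alpha_{a,\pm}),\qquad
\ell=\frac12\sum_mp_m\big(g(r_{m,1})+g(r_{m,2})\big),\qquad
L=\min\Big\{S(\tau),\ \bar S+\frac\ell2\Big\}. \tag{9}
$$

The *leak* $\ell$ is the mutual information between $m$ and the outcome, averaged over the two measurements.

We need three more quantities, all computed on $\operatorname{supp}\tau$:

$$
D=\mathbb E\,d[\alpha_{a,\pm},\tau]=S(\tau)-\bar S,\qquad
T=\mathbb E\,(d-k)[\alpha_{a,\pm},\tau],\qquad
\chi=\tfrac12\big(J_\tau(\rho_1)+J_\tau(\rho_2)\big).
$$

Lemma 3(b) with $\nu=1-\lambda$ gives

$$
D+(1-\lambda)T\ge\frac{4-\lambda}6\,\chi\qquad(0\le\lambda\le1). \tag{10}
$$

Now fix any state $\sigma>0$ on $R$. For $0\le\theta<1$ let

$$
K_\theta=(1-\theta)\,\mathbb 1\otimes\sigma+\theta\rho,\qquad\mathcal E(\theta)=-\operatorname{tr}\rho\ln K_\theta .
$$

**Lemma 4.** For all $\lambda\in[0,1]$,

$$
\mathcal E(\theta)\ \ge\ \bar S+\lambda\big(D+(1-\lambda)T-\theta\chi\big)+\tfrac23\,\theta(1+\lambda)\,\ell . \tag{11}
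$$

*Proof.* **Step 1: a variational bound.** Let $V=\sum_m\sqrt{p_m}\,|\Psi_m\rangle\langle m|$, so that $\rho=VV^\dagger$. The integral formula for the logarithm gives

$$
\mathcal E(\theta)=\int\Big(\operatorname{tr}V^\dagger(t+K_\theta)^{-1}V-\frac1{1+t}\Big)dt .
$$

For any matrix $Z$ of the same shape as $V$, completing the square gives

$$
\operatorname{tr}V^\dagger(t+K_\theta)^{-1}V\ge2\operatorname{Re}\operatorname{tr}V^\dagger Z-\operatorname{tr}Z^\dagger(t+K_\theta)Z .
$$

Define

$$
F_t(Z)=2\operatorname{Re}\operatorname{tr}V^\dagger Z-t\|Z\|^2-\theta\|V^\dagger Z\|^2-\frac1{1+t}.
$$

Then every family $Z(t)$ with

$$
\int\operatorname{tr}Z(t)^\dagger(\mathbb 1\otimes\sigma)Z(t)\,dt\le1 \tag{12}
$$

satisfies

$$
\mathcal E(\theta)\ge\int F_t(Z(t))\,dt-(1-\theta). \tag{13}
$$

**Step 2: two test families.** Fix $a\in\{1,2\}$. Let $e_\pm$ be the unit eigenvectors of $X_a$, and abbreviate $\alpha_\pm=\alpha_{a,\pm}$. Write $V=2^{-1/2}\sum_\pm e_\pm\otimes U_\pm$. Then $U_\pm U_\pm^\dagger=\alpha_\pm$, and the state $\beta_{a,\pm}=U_\pm^\dagger U_\pm$ has diagonal entries $p_m(1\pm r_{m,a})$. Set

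$$
Z_1=2^{-1/2}\sum_\pm e_\pm\otimes(t+\tau)^{-1}U_\pm,\qquad
Z_0=2^{-1/2}\sum_\pm e_\pm\otimes(t+\alpha_\pm)^{-1}U_\pm .
$$

For any $\alpha\ge0$, the operator $\int\alpha(t+\alpha)^{-2}dt$ is the support projection of $\alpha$. Hence $Z_0$ and $Z_1$ both satisfy (12). By convexity, so does $Z=\lambda Z_1+(1-\lambda)Z_0$. Expanding the squares,

$$
F_t(Z)\ge\lambda F_t(Z_1)+(1-\lambda)F_t(Z_0)+\lambda(1-\lambda)\,t\|Z_1-Z_0\|^2. \tag{14}
$$

**Step 3: evaluation.** Every state $\alpha$ satisfies

$$
\int\Big\|\frac\alpha{t+\alpha}\Big\|^2dt=1,\qquad
\int\Big(2\operatorname{tr}\frac\alpha{t+\alpha}-t\operatorname{tr}\frac\alpha{(t+\alpha)^2}-\frac1{1+t}\Big)dt=S(\alpha)+1 .
$$

Since $Z_1=(\mathbb 1\otimes(t+\tau)^{-1})V$, the Pauli expansion of $\rho$ gives

$$
\int\|V^\dagger Z_1\|^2dt=\frac12\Big(1+\sum_{b=1}^3J_\tau(\rho_b)\Big)=1+\chi-A,\qquad A:=\tfrac12\big(1-J_\tau(\rho_3)\big).
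$$

Therefore

$$
\int F_t(Z_1)\,dt=S(\tau)+1-\theta+\theta(A-\chi).
$$

Next, $V^\dagger Z_0=\frac12\sum_\pm\beta_{a,\pm}(t+\beta_{a,\pm})^{-1}$. The parallelogram law and (7) give $\int\|V^\dagger Z_0\|^2dt=1-\frac14k[\beta_{a,+},\beta_{a,-}]$. Therefore

$$
\int F_t(Z_0)\,dt=\frac12\sum_\pm S(\alpha_\pm)+1-\theta+\frac\theta4\,k[\beta_{a,+},\beta_{a,-}].
$$

Finally, (7) gives $\int t\|Z_1-Z_0\|^2dt=\frac12\sum_\pm(d-k)[\alpha_\pm,\tau]$.

Insert these three integrals into (13) and (14), and average over $a\in\{1,2\}$. With $W=\frac18\sum_{a=1,2}k[\beta_{a,+},\beta_{a,-}]$ we obtain

$$
\mathcal E(\theta)\ge\bar S+\lambda\big(D+(1-\lambda)T-\theta\chi\big)+\theta\big(\lambda A+(1-\lambda)W\big).
$$

It remains to show that $W\ge\frac23\ell$ and $A\ge\frac43\ell$.

**Step 4: comparison with the leak.** By Lemma 3(a), the homogeneity of $k$, and (6),

$$
W\ge\frac12\sum_mp_m\big(u(r_{m,1})+u(r_{m,2})\big)\ge\tfrac23\ell .
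$$

By Lemma 3(c), $A\ge\sum_mp_mA_m$. Here $A_m$ is defined like $A$, with the same $X_3$ and with $|\Psi_m\rangle\langle\Psi_m|$ in place of $\rho$.

Fix $m$, and let $r=(r_{m,1},r_{m,2},r_{m,3})$. Take a Schmidt decomposition $\Psi_m=\sum_{i=\pm}\sqrt{q_i}\,|i\rangle|i\rangle$, where $q_\pm=(1\pm|r|)/2$. In these bases the operator $\operatorname{tr}_B[(X_3\otimes\mathbb 1)|\Psi_m\rangle\langle\Psi_m|]$ has entries $\sqrt{q_iq_l}\,(X_3)_{li}$. Since $X_3^2=\mathbb 1$, we also have $1=\sum_{i,l}|(X_3)_{il}|^2(q_i+q_l)/2$. Hence

$$
2A_m=\sum_{i,l}|(X_3)_{il}|^2\Big(\frac{q_i+q_l}2-q_iq_l\,j(q_i,q_l)\Big)=|(X_3)_{+-}|^2\,k(q_+,q_-),
$$

where $q_iq_l\,j(q_i,q_l)$ is read as $0$ if $q_iq_l=0$.

Now $k(q_+,q_-)=2u(|r|)$. For $r\ne0$ we have $|(X_3)_{+-}|^2=(r_{m,1}^2+r_{m,2}^2)/|r|^2$. So (6) gives

$$
A_m=(r_{m,1}^2+r_{m,2}^2)\frac{u(|r|)}{|r|^2}\ge u(r_{m,1})+u(r_{m,2})\ge\tfrac23\big(g(r_{m,1})+g(r_{m,2})\big).
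$$

For $r=0$ both $A_m$ and the right side vanish. Summing over $m$ gives $A\ge\frac43\ell$. ∎

Lemma 4 does not give $\mathcal E(\theta)\ge L$ at every $\theta$. It does give this bound on average, which is all we need.

**Lemma 5.** For every $w\ge0$,

$$
\int_0^w\mathcal E\Big(\frac v{1+v}\Big)dv\ge wL .
$$

*Proof.* Put $\theta=v/(1+v)$. We choose $\lambda$ in (11) according to $v$.

*Case $0\le v\le1$.* Here $\theta\le\frac12$. Take $\lambda=1$. By (10), $\chi\le2D$, so

$$
\mathcal E(\theta)\ge\bar S+(1-2\theta)D+\tfrac43\theta\ell
=(1-2\theta)S(\tau)+2\theta\Big(\bar S+\frac\ell2\Big)+\frac{\theta\ell}3\ \ge\ L+\frac{v\ell}6 .
$$

*Case $1\le v\le\frac32$.* Here $\frac12\le\theta\le\frac35$. Take $\lambda=4-6\theta\in[\frac25,1]$. By (10), the middle term of (11) is nonnegative. The coefficient of $\ell$ is $\frac23\theta(5-6\theta)$. This is concave in $\theta$, with endpoint values $\frac23$ and $\frac{14}{25}$. Hence $\mathcal E(\theta)\ge\bar S+\ell/2\ge L$.

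*Case $v\ge\frac32$.* Take $\lambda=0$. Then

$$
\mathcal E(\theta)\ge\bar S+\tfrac23\theta\ell\ge L+\frac{v-3}{6(1+v)}\,\ell .
$$

Thus $\mathcal E-L$ can be negative only for $\frac32\le v\le3$, where it is at least $-(3-v)\ell/15$. The integral of its negative part is therefore at most $3\ell/40$. The earlier interval $[0,1]$ contributes at least $\ell/12$, and $\frac1{12}>\frac3{40}$. ∎

**Proposition 6.** Let $Q$ be a qubit state with smaller eigenvalue $s$, let $\sigma$ be any state on $R$, and let $x\in[0,1]$. With $L$ as in (9),

$$
S\big((1-x)\,Q\otimes\sigma+x\rho\big)\ \ge\ h\big(s(1-x)\big)+(1-x)S(\sigma)+xL .
$$

*Proof.* By continuity we may assume $s>0$, $\sigma>0$ and $x<1$. Put $c=(1-s)(1-x)$, and let $\kappa_y=(1-x)Q\otimes\sigma+y\rho$ for $0\le y\le x$. Since $Q\le(1-s)\mathbb 1$,

$$
0<\kappa_y\le c\,\mathbb 1\otimes\sigma+y\rho=(c+y)\,K_{y/(c+y)} .
$$

Operator monotonicity of the logarithm gives

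$$
\frac d{dy}S(\kappa_y)=-\operatorname{tr}\rho\ln\kappa_y-1\ \ge\ \mathcal E\Big(\frac y{c+y}\Big)-\ln(c+y)-1 .
$$

Integrate over $[0,x]$, and apply Lemma 5 with $y=cv$:

$$
S(\kappa_x)\ge S(\kappa_0)+xL-(c+x)\ln(c+x)+c\ln c .
$$

Here $S(\kappa_0)=-c\ln c-s(1-x)\ln\big(s(1-x)\big)+(1-x)S(\sigma)$ and $c+x=1-s(1-x)$. The claim follows. ∎

## 4. Proof of Theorem 2

Let $\varphi_s(x)=h(s(1-x))-\frac12h(x)$. For $s\le\frac12$ this function is convex on $[0,1]$, because with $y=1-x$,

$$
\varphi_s''(x)=\frac1{2y(1-y)}-\frac s{y(1-sy)}=\frac{1-2s+sy}{2y(1-y)(1-sy)}\ge0 .
$$

Inequality (2) is equivalent to

$$
S(\kappa)\ge\tfrac12H(\mu)+\sum_{i=1}^n\varphi_{s_i}(x_i). \tag{15}
$$

We prove (15) by induction on $n$. For $n=0$ both sides vanish. Let $n\ge1$. By concavity of entropy we may assume that each $\omega_M=|\psi_M\rangle\langle\psi_M|$ is pure.

Let $B$ be qubit $1$ and $R$ the remaining qubits. For a law $\nu$ on subsets of $\{2,\dots,n\}$ put

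$$
\Phi(\nu)=\sum_{i\ge2}\varphi_{s_i}\big(\Pr\nolimits_\nu(i\in M)\big),\qquad\Lambda(\nu)=\tfrac12H(\nu)+\Phi(\nu).
$$

The function $\Phi$ is convex. The induction hypothesis says that every alignment state on $R$ with law $\nu$ has entropy at least $\Lambda(\nu)$.

**Conditioning on site 1.** Let $x=x_1$. Let $\mu^0$ and $\mu^1$ be the laws of $M\setminus\{1\}$ given $1\notin M$ and given $1\in M$. If one of these events has probability zero, choose the corresponding law arbitrarily. We identify a set $M\ni1$ with $M\setminus\{1\}$ when evaluating $\mu^1$. Then

$$
\kappa=(1-x)\,Q_1\otimes\sigma+x\rho,\qquad
\rho=\sum_{M\ni1}\mu^1(M)\,|\psi_M\rangle\langle\psi_M|\otimes\bigotimes_{i\notin M}Q_i ,
$$

where $\sigma$ is an alignment state on $R$ with law $\mu^0$. Hence $S(\sigma)\ge\Lambda(\mu^0)$.

Diagonalize $\bigotimes_{i\notin M}Q_i=\sum_fq_M(f)|f\rangle\langle f|$. This writes $\rho$ as the average of an ensemble with labels $m=(M,f)$, vectors $\psi_M\otimes f$, and probabilities $\mu^1(M)q_M(f)$. We apply Section 3 to this ensemble, and claim that $L\ge\Lambda(\mu^1)$.

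**Tracing out site 1.** The state $\tau=\operatorname{tr}_B\rho$ is an alignment state with law $\mu^1$. So $S(\tau)\ge\Lambda(\mu^1)$.

**Measuring site 1.** The numbers $r_{m,a}=r_{M,a}$ depend only on $M$. Measuring $B$ does not touch the factors $Q_i$. Hence $\alpha_{a,\pm}$ is an alignment state with law

$$
\mu^1_{a,\pm}(M)=\mu^1(M)(1\pm r_{M,a}).
$$

These four laws average to $\mu^1$, and $H(\mu^1)-\mathbb E\,H(\mu^1_{a,\pm})=\ell$. By the induction hypothesis and the convexity of $\Phi$,

$$
\bar S\ \ge\ \mathbb E\,\Lambda(\mu^1_{a,\pm})\ \ge\ \Lambda(\mu^1)-\frac\ell2 .
$$

Together with the bound on $S(\tau)$, this proves the claim.

**Conclusion.** Proposition 6, the chain rule for $H$, and the convexity of $\Phi$ now give

$$
\begin{aligned}
S(\kappa)&\ge h\big(s_1(1-x)\big)+(1-x)\Lambda(\mu^0)+x\Lambda(\mu^1)\\
&\ge h\big(s_1(1-x)\big)+\tfrac12\big(H(\mu)-h(x)\big)+\sum_{i\ge2}\varphi_{s_i}(x_i).
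\end{aligned}
$$

This is (15). ∎

## 5. Proof of Theorem 1

The reduction to alignment states is due to [2]. We include a short derivation.

Let $\varrho$ be any input to $\mathcal N=\bigotimes_i\mathcal N_{s_i}$. Let $\Pi_M$ project the sites in $M$ onto $\operatorname{span}\{|1\rangle,|2\rangle\}$ and the other sites onto $|0\rangle$. Put $\mu(M)=\operatorname{tr}\Pi_M\varrho$ and $x_i=\Pr_\mu(i\in M)$.

**The environment.** From the defining isometry,

$$
\mathcal N_s^c(Y)=\langle0|Y|0\rangle\,\operatorname{diag}(s,1-s)+GYG^\dagger,\qquad G=|0\rangle\langle1|+|1\rangle\langle2| .
$$

Expanding the tensor product shows that $\mathcal N^c(\varrho)$ is an alignment state with law $\mu$ and $Q_i=\operatorname{diag}(s_i,1-s_i)$.

**The output.** Measure each output in the standard basis. On the input, the outcomes $0,1,2$ correspond to the effects

$$
s|0\rangle\langle0|,\qquad(1-s)|0\rangle\langle0|,\qquad|1\rangle\langle1|+|2\rangle\langle2|.
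$$

So the set of sites with outcome $2$ has law $\mu$. Given this set, the other outcomes are independent, with laws $(s_i,1-s_i)$. The entropy of a state is at most the entropy of its diagonal, so

$$
S(\mathcal N(\varrho))\le H(\mu)+\sum_i(1-x_i)h(s_i).
$$

**The upper bound.** Put $f_s(x)=h(x)+(1-x)h(s)-h(s(1-x))$. By Theorem 2 and subadditivity of $H$,

$$
S(\mathcal N(\varrho))-S(\mathcal N^c(\varrho))\le\sum_if_{s_i}(x_i)-\frac12\Big(\sum_ih(x_i)-H(\mu)\Big)\le\sum_if_{s_i}(x_i).
$$

With $c=(1-s)(1-x)$, Gibbs' inequality gives

$$
f_s(x)=(x+c)\,h\Big(\frac x{x+c}\Big)\le-x\ln\gamma_s-c\ln(1-\gamma_s)=\ln\frac1{\gamma_s}.
$$

The last step uses $(1-s)\ln(1-\gamma_s)=\ln\gamma_s$. Equality holds at the point $x_s^*\in(0,1)$ where $x/(x+c)=\gamma_s$.

**Achievability.** The input $(1-x)|0\rangle\langle0|+x|2\rangle\langle2|$ gives output spectrum $(s(1-x),\,c,\,x)$ and environment spectrum $(s(1-x),\,c+x)$. Its coherent information is therefore $f_s(x)$. The product of these inputs, with $x=x^*_{s_i}$ at site $i$, attains the upper bound.

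For $s=\frac12$ the equation for $\gamma_s$ is $\gamma^2=1-\gamma$, so $1/\gamma_{1/2}=(1+\sqrt5)/2$. ∎

## 6. Superadditivity of the quantum capacity

Leditzky et al. [3] found superadditivity of coherent information when $\mathcal N_s$ is paired with qubit erasure and amplitude damping channels. They lifted this to the quantum capacity assuming the spin alignment conjecture. Theorem 1 removes that assumption. We record one analytic instance, using their input ansatz and Siddhu's log-singularity method [5].

**Corollary 7.** Let $0<s\le\frac12$, and let $\mathcal R_p$ be the qubit erasure channel with erasure probability $\frac12\le p<1/(2-\gamma_s)$. Then $\mathcal Q(\mathcal R_p)=0$, but $\mathcal Q(\mathcal N_s\otimes\mathcal R_p)>\mathcal Q(\mathcal N_s)$.

*Proof.* The first statement is proved in [15]. Take $x=x_s^*$ and $c=(1-s)(1-x)$, and use the input

$$
(1-x)|0,0\rangle\langle0,0|+x|\xi\rangle\langle\xi|,\qquad\xi=\sqrt{1-\varepsilon}\,|2,0\rangle+\sqrt\varepsilon\,|1,1\rangle .
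$$

Let $O$ and $E$ be the output and environment of $\mathcal N_s$, and let $A'$ be the input of $\mathcal R_p$. The coherent information is

$$
(1-p)\big[S(OA')-S(E)\big]+p\big[S(O)-S(EA')\big].
$$

The entropy $S(O)$ does not depend on $\varepsilon$, and $S(OA')=S(O)+xh(\varepsilon)$. Since $s>0$, we have $S(E)=h(s(1-x))+O(\varepsilon)$.

The nonzero eigenvalues of the state on $EA'$ are $s(1-x)$ and those of a $2\times2$ block with trace $x+c$ and determinant $cx\varepsilon$. The smaller eigenvalue of that block is $(1-\gamma_s)x\varepsilon+O(\varepsilon^2)$. So the coherent information equals

$$
\ln\frac1{\gamma_s}+x\big(1-p(2-\gamma_s)\big)\,\varepsilon\ln\frac1\varepsilon+O(\varepsilon).
$$

For small $\varepsilon>0$ this exceeds $\ln(1/\gamma_s)$, which is $\mathcal Q(\mathcal N_s)$ by Theorem 1. ∎

## References

1. P. Mandayam, K. Jagannathan, A. Chatterjee, *The classical capacity of additive quantum queue-channels*, arXiv:1906.01356.
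2. F. Leditzky, D. Leung, V. Siddhu, G. Smith, J. A. Smolin, *The platypus of the quantum channel zoo*, IEEE Trans. Inf. Theory 69 (2023), 3825–3849.
3. F. Leditzky, D. Leung, V. Siddhu, G. Smith, J. A. Smolin, *Generic nonadditivity of quantum capacity in simple channels*, Phys. Rev. Lett. 130 (2023), 200801.
4. X. Wang, R. Duan, *Separation between quantum Lovász number and entanglement-assisted zero-error classical capacity*, IEEE Trans. Inf. Theory 64 (2018).
5. V. Siddhu, *Entropic singularities give rise to quantum transmission*, Nat. Commun. 12 (2021), 5750.
6. M. A. Alhejji, E. Knill, *Towards a resolution of the spin alignment problem*, Commun. Math. Phys. 405 (2024), 119.
7. M. A. Alhejji, *Refining Ky Fan's majorization relation with linear programming*, Ann. Henri Poincaré 27 (2026), 909–932.
8. Z. Song, L. Chen, *A counterexample to the strong spin alignment conjecture*, arXiv:2603.25410.
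9. R. G. Ahmed, G. Smith, P. Wu, *Single-letter one-way distillable entanglement for non-degradable states*, arXiv:2603.23417.
10. C. King, *The capacity of the quantum depolarizing channel*, IEEE Trans. Inf. Theory 49 (2003), 221–229.
11. Z. Song, X. Wang, M. Tomamichel, K. Fang, *Approximate majorization and high-order capacity of quantum depolarizing channels*, arXiv:2609.37240.
12. K. Fang, H. Fawzi, *Geometric Rényi divergence and its applications in quantum channel capacities*, Commun. Math. Phys. 384 (2021).
13. G. Smith, P. Wu, *Additivity of quantum capacities in simple non-degradable quantum channels*, arXiv:2409.03927.
14. I. Devetak, *The private classical capacity and quantum capacity of a quantum channel*, IEEE Trans. Inf. Theory 51 (2005), 44–55.
15. C. H. Bennett, D. P. DiVincenzo, J. A. Smolin, *Capacities of quantum erasure channels*, Phys. Rev. Lett. 78 (1997), 3217.
16. D. Petz, *Quasi-entropies for finite quantum systems*, Rep. Math. Phys. 23 (1986).
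17. A. Lesniewski, M. B. Ruskai, *Monotone Riemannian metrics and relative entropy on noncommutative probability spaces*, J. Math. Phys. 40 (1999).
18. H. Kosaki, *Relative entropy of states: a variational expression*, J. Operator Theory 16 (1986).
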